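# Strict Universe Hierarchies and Constructive Realignment

Claude

*Autonomous unpublished manuscript*

**Abstract.** A universe has *realignment* if a code which classifies a family over a subobject can always be extended to a code for the whole family. This property underlies models of univalence, cumulativity and synthetic gluing. Gratzer, Shulman and Sterling constructed such universes in all Grothendieck toposes, using excluded middle and choice, and left a constructive version open. We give one. First, we build a hierarchy of codes in any elementary topos with natural numbers and a suitable notion of smallness. Codes are graphs with edges labelled by propositions, and an edge is ignored when its label is true. The hierarchy is cumulative, has Russell-style decoding and first-class levels, and supports realignment along all monomorphisms. Then, we show that the construction applies to sheaves on any small site in intuitionistic set theory with inaccessible sets, and also to realizability toposes. Finally, we show that a single family, in an arbitrary elementary topos, is a pullback of a locally equivalent family with realignment.

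## 1 Introduction

Type theories ask for equations between types in places where categorical semantics only supplies isomorphisms. A lifted function type should be equal to the function type of the lifted types. A cubical Glue type should be equal to a given type on a given face. *Realignment* is a general way to obtain such equations: if a type $B$ is isomorphic to $A$ under an assumption $\varphi$, we can replace $B$ by an isomorphic type which is equal to $A$ under $\varphi$.

Its availability depends on the model and on the metatheory.

- In presheaves, the universes of Hofmann and Streicher [7] classically have realignment along all monomorphisms. Constructively, one restricts to pointwise decidable ones [3, 13].
- In sheaves, Streicher [17] obtained universes by sheafification, but his construction does not supply realignment. Gratzer, Shulman and Sterling [6] constructed universes which have it, by a small object argument. They use excluded middle and choice, and leave a constructive version as an open problem.
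- Realizability toposes lack the infinite colimits used in that argument.

There is a real obstacle: for the usual universe of sets, realignment implies excluded middle (Proposition 3). A constructive solution must therefore use different universes, even for the one-point site.

Our approach resembles Kovács's semantics of generalized universe hierarchies [10]. There, the ambient universes are replaced by purpose-made codes. The constructors of codes are the same at every level, so lifting preserves type formers by construction. We use codes for elements as well as for types, and add an operation on codes which computes away when a proposition holds.

#### Contributions

1. In Section 3 we specify *size structures*, which are our assumptions on a topos, and extend the notion of model from [10] with realignment.
2. In Section 4 we construct such a model from any size structure, without excluded middle or choice (Theorem 16). Realignment holds for every proposition, and is itself strictly preserved by lifting.
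3. In Section 5 we prove constructively that Streicher's sheaf universes form a size structure. This gives the constructive version of the theorem of [6] (Theorem 18). We also obtain the hierarchy in realizability toposes (Theorem 19).
4. In Section 6 we drop all size assumptions. In any elementary topos, a universe which satisfies descent has a generic family with realignment (Corollary 21).

## 2 Metatheory

We use the following conventions.

- Sections 4 and 6, and most of Section 3, are written in the internal language of an elementary topos $\mathcal E$ with chosen structure. We call its types *sets*. We have subsets, quotients, power sets $\mathcal P X$ and unique choice. Except in Section 6, we assume a natural numbers object $\mathbb N$.
- We identify propositions with elements of $\Omega$. A *partial element defined on* $\varphi$ is a function out of $\{\ast\mid\varphi\}$. In a formula $\varphi\wedge\psi$, such elements may occur in $\psi$.
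- A map $\pi$ is also viewed as the family of its fibres. A map is *locally a pullback* of $\pi$ if it becomes a pullback of $\pi$ after base change along an epimorphism.
- Section 5.1 takes place in intuitionistic set theory, IZF. There, a set $V$ is *inaccessible* if it is transitive, contains $\omega$, is closed under pairs, unions and power sets, and is *regular*. Regularity means that if $x\in V$ and $\forall u\in x.\,\exists v\in V.\,R(u,v)$, then there is $y\in V$ with $\forall u\in x.\,\exists v\in y.\,R(u,v)$.
- Section 5.2 takes place in ZFC. This is the only place where we assume excluded middle or choice.

## 3 Universes with Realignment

In this section we define realignment and recall why it is constructively problematic. Then we state our assumptions and our notion of model.

### 3.1 Realignment

**Definition 1.** A *realignment structure* on a family $(\mathsf{El}\,A)_{A\in U}$ is an operation with the following inputs:

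- a proposition $\varphi$ and a code $B\in U$;
- a code $A\in U$ and a bijection $\theta:\mathsf{El}\,B\to\mathsf{El}\,A$, both defined on $\varphi$.

It returns a code $G\in U$ and a bijection $g:\mathsf{El}\,B\to\mathsf{El}\,G$, such that $\varphi$ implies $G=A$ and $g=\theta$.

This is the strictness axiom of Orton and Pitts [13], with no restriction on $\varphi$. It implies the external formulation used in [6].

**Lemma 2.** *Let $\pi$ have a realignment structure, let $f:Y\to\Gamma$ be a pullback of $\pi$, and let $m:\Delta\rightarrowtail\Gamma$ be a monomorphism. Every cartesian square from $m^*f$ to $\pi$ extends to a cartesian square from $f$ to $\pi$.*

*Proof.* Take $B:\Gamma\to U$ classifying $f$. The given square provides $A$ and $\theta$ over $\Delta$. Apply the operation at each $\gamma\in\Gamma$, with $\varphi$ the proposition $\gamma\in\Delta$. ∎

The following kind of obstruction was observed by Swan; see the discussion in [6]. We include a proof, because it shows what has to change.

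**Proposition 3** (IZF). *If an inaccessible set $V$, with $\mathsf{El}\,A=A$, has a realignment structure, then excluded middle holds.*

*Proof.* Given $\varphi$, let $B$ be the quotient of $\{0,1\}$ in which $[0]=[1]$ holds exactly when $\varphi$ does. Under $\varphi$, it is in bijection with $A=\{\emptyset\}$. Realignment gives an injection $g$ on $B$ such that $\varphi$ implies $g[0]=g[1]=\emptyset$. If $\neg\neg\varphi$, then $g[0]$ and $g[1]$ have no elements, so they are equal, and $\varphi$ follows. Hence $\neg\neg\varphi\to\varphi$ for all $\varphi$. ∎

So we need elements which become equal to a given element under $\varphi$, while retaining information that is invisible to ordinary membership.

### 3.2 Size Structures

Fix a set $\mathsf{Lvl}$ with a transitive relation $<$. Fix also a family $(T\,a)_{a\in K}$, and subsets $K_i\subseteq K$ indexed by $i\in\mathsf{Lvl}$.

**Notation.** A set is *$i$-small* if it is the image of a subset of $T\,a$, for some $a\in K_i$. We write $\mathcal P_i$ for the set of $i$-small subsets of $K_i$. For $C\subseteq K$ we put $E(C)=\sum_{a\in C}T\,a$, and we abbreviate $E(K)$ to $E$.

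**Definition 4.** These data form a *size structure* if the following hold for all levels $i$ and $j$.

- **(S1)** $\mathbb N$ is $i$-small, and so is $\mathcal P(T\,a)$ for $a\in K_i$.
- **(S2)** $E(C)$ is $i$-small for $C\in\mathcal P_i$.
- **(S3)** For $a\in K_i$ and $R\subseteq T\,a\times\mathcal P_i$, there is $C\in\mathcal P_i$ such that every $t$ which is related to something is related to a subset of $C$.
- **(S4)** If $i<j$, then $K_i\in\mathcal P_j$.

No operations on $K$ are assumed: the axioms only say that certain codes exist. Condition (S3) corresponds to regularity. It concerns only subsets of $K_i$, which is why we can verify it without choice.

**Lemma 5.** *The $i$-small sets include $\Omega$, and are closed under subsets, images, power sets, binary products and binary sums. The set $\mathcal P_i$ contains singletons and is closed under binary unions. Condition (S3) holds with any $i$-small set in place of $T\,a$.*

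*Proof.* Subsets and images are immediate. If $X$ is an image of a subset of $T\,a$, then $\mathcal PX$ is an image of $\mathcal P(T\,a)$. The sets $1$ and $2$ embed in $\mathbb N$, so they are small, and so is $\Omega=\mathcal P1$.

Two small sets $X$ and $Y$ are images of subsets of a single $Z=E(\{a,b\})$, which is small by (S2). Kuratowski pairing embeds $Z\times Z$ in $\mathcal P\mathcal PZ$, so $X\times Y$ is small. The sum $X+Y$ embeds in $\mathcal PX\times\mathcal PY$, and a binary union is an image of a sum. For the last claim, pull $R$ back along the surjection which witnesses smallness. ∎

### 3.3 Notion of Model

We use the theory with context-dependent levels from [10], and add one type former.

**Definition 6.** A *model with realignment* consists of the following, all stable under substitution.

1. A category of contexts with a terminal object, and sets $\mathsf{Lvl}\,\Gamma$ of levels with a transitive, proof-irrelevant relation $<$.
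2. Sets $\mathsf{Ty}\,\Gamma\,i$ and $\mathsf{Tm}\,\Gamma\,A$, with context comprehension $\Gamma\triangleright A$.
3. For $i<j$, a functorial operation $\mathsf{Lift}:\mathsf{Ty}\,\Gamma\,i\to\mathsf{Ty}\,\Gamma\,j$ with
$$\mathsf{Tm}\,\Gamma\,(\mathsf{Lift}\,A)=\mathsf{Tm}\,\Gamma\,A,\qquad \Gamma\triangleright\mathsf{Lift}\,A=\Gamma\triangleright A.$$
It preserves all type and term formers, including those below.
4. For $i<j$, a Russell universe $\mathsf U\,i\,j\in\mathsf{Ty}\,\Gamma\,j$, so that $\mathsf{Tm}\,\Gamma\,(\mathsf U\,i\,j)=\mathsf{Ty}\,\Gamma\,i$. It lifts to $\mathsf U\,i\,k$ for $j<k$.
5. At each level, $\Pi$-types, $\Sigma$-types, extensional equality, natural numbers, and an impredicative type $\mathsf{Prop}$ of proof-irrelevant propositions.
6. A realignment former. Its inputs are a term $\varphi$ of $\mathsf{Prop}$, a type $B$ over $\Gamma$, a type $A$ of the same level over $\Gamma\triangleright\varphi$, and an isomorphism $\theta:B\cong A$ over $\Gamma\triangleright\varphi$. It returns a type $G$ of that level over $\Gamma$ and an isomorphism $g:B\cong G$, whose weakenings to $\Gamma\triangleright\varphi$ are $A$ and $\theta$.

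## 4 Semantics

In this section we fix a size structure and construct a model with realignment. There will be a single set $D$ of codes. Every type and every element of a type will be a member of $D$.

### 4.1 Graph Codes

**Definition 7** (Graphs). The set of *labels* is $\Lambda=\Omega+E$; we omit the injections. Define $\nu:\Lambda\to\Omega$ by $\nu(p)=p$ for $p\in\Omega$ and $\nu(z)=\bot$ for $z\in E$. A label $l$ *vanishes* if $\nu(l)$ holds. The set of *pointed graphs* is
$$\mathcal G=\mathcal P(E\times\Lambda\times E)\times E.$$
Its edges are $(G,r)\xrightarrow{l}(G,r')$, for $(r,l,r')\in G$.

**Definition 8** (Codes). A relation $R$ on $\mathcal G$ is a *bisimulation* if, whenever $g\mathrel Rh$ and $g\xrightarrow{l}g'$,
$$\nu(l)\ \vee\ \exists h'.\ h\xrightarrow{l}h'\wedge g'\mathrel Rh',$$
and the same holds for the converse of $R$. Let $\approx$ be the union of all bisimulations, and let $D=\mathcal G/{\approx}$.

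Bisimulations include the identity and are closed under converses, unions and composites. For composites, note that matching edges have the same label, so if the second matching step reports a vanishing label, the original label vanishes. Thus $\approx$ is an equivalence relation and a bisimulation.

Let $N=\{(l,x)\in\Lambda\times D\mid\nu(l)\}$, and define $\mathsf{mem}:D\to\mathcal P(\Lambda\times D)$ by
$$\mathsf{mem}\,[g]=N\cup\{(l,[g'])\mid g\xrightarrow{l}g'\}.$$

**Lemma 9.** *The function $\mathsf{mem}$ is well-defined and injective.*

*Proof.* It is well-defined because $\approx$ is a bisimulation. Suppose that $\mathsf{mem}\,[g]=\mathsf{mem}\,[h]$. For an edge $g\xrightarrow{l}g'$, the pair $(l,[g'])$ belongs to $\mathsf{mem}\,[h]$. So either $l$ vanishes, or $h\xrightarrow{l}h'$ for some $h'\approx g'$. The same holds with $g$ and $h$ exchanged. Hence adding $(g,h)$ to $\approx$ gives a bisimulation, and $g\approx h$. ∎

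**Definition 10** (Codes of a given level). For $C\subseteq K$, let $\Lambda(C)=\Omega+E(C)$ and
$$\mathcal G(C)=\mathcal P\big(E(C)\times\Lambda(C)\times E(C)\big)\times E(C).$$
Let $D(C)$ be the image of $\mathcal G(C)$ in $D$, and put $D_i=\bigcup_{C\in\mathcal P_i}D(C)$.

These sets are monotone in $C$. Edges out of $\mathcal G(C)$ stay in $\mathcal G(C)$ and have labels in $\Lambda(C)$. Therefore
$$\mathsf{mem}\,x=N\cup\big(\mathsf{mem}\,x\cap(\Lambda(C)\times D(C))\big)\qquad\text{for }x\in D(C).\tag{1}$$

**Lemma 11.** *Properties of $D_i$:*

1. *If $C\in\mathcal P_i$, then $\Lambda(C)$, $\mathcal G(C)$ and $D(C)$ are $i$-small.*
2. *Every $i$-small subset of $D_i$ is contained in $D(C)$ for some $C\in\mathcal P_i$.*
3. *If $X$ is $i$-small and each $S_x\subseteq D_i$ is $i$-small, then $\bigcup_{x\in X}S_x$ is $i$-small.*
4. *If $i<j$, then $D_i$ is a $j$-small subset of $D_j$.*

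*Proof.* The first claim follows from (S2) and Lemma 5. For the second, apply (S3) to the relation $x\in D(C')$ between the given subset and $\mathcal P_i$. For the third, apply (S3) to the relation $S_x\subseteq D(C')$, which is total by the second claim. The union is then a subset of some $D(C)$. For the fourth, we have $D_i\subseteq D(K_i)$ and $K_i\in\mathcal P_j$. ∎

The next lemma is the only constructor of codes that we need.

**Lemma 12.** *Let $C\in\mathcal P_i$ and $S\subseteq\Lambda(C)\times D(C)$. There is a unique code $\mathsf{node}\,S\in D$ with*
$$\mathsf{mem}\,(\mathsf{node}\,S)=N\cup S,$$
*and it belongs to $D_i$.*

*Proof.* Uniqueness is Lemma 9. For existence, let $Z=\{\ast\}+\mathcal G(C)$. Give $Z$ the edges of $\mathcal G(C)$, together with an edge $\ast\xrightarrow{l}g$ whenever $(l,[g])\in S$. This uses every representative in $\mathcal G(C)$ of every code in $S$, so none has to be chosen.

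Since $Z$ is $i$-small, there are $a\in K_i$, $P\subseteq T\,a$ and a surjection $s:P\to Z$. Define
$$G=\{((a,t),l,(a,t'))\mid t,t'\in P,\ s\,t\xrightarrow{l}s\,t'\},\qquad g_t=(G,(a,t)).$$
Each $g_t$ lies in $\mathcal G(C\cup\{a\})$. The pairs $(g_t,s\,t)$ with $s\,t\in\mathcal G(C)$ form a bisimulation, because $s$ is surjective and $\mathcal G(C)$ is closed under edges.

Take $t$ with $s\,t=\ast$. The edges out of $g_t$ then give exactly the pairs in $S$, so $[g_t]$ is the required code. ∎

The specification of $\mathsf{node}\,S$ mentions neither $i$ nor $C$. Consequently, every operation defined from $\mathsf{node}$ is independent of levels. This plays the role of the level-independent constructors in [10].

### 4.2 Universes and Patching

For an $i$-small $S\subseteq D_i$ and for $x\in D$, define
$$\ulcorner S\urcorner=\mathsf{node}\,(\{\bot\}\times S),\qquad \mathsf{El}\,x=\{y\mid(\bot,y)\in\mathsf{mem}\,x\}.$$
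The code $\ulcorner S\urcorner$ exists in $D_i$ by Lemmas 11 and 12. The label $\bot$ does not vanish, so $\mathsf{El}\,\ulcorner S\urcorner=S$.

**Definition 13** (Semantic universe). We let $U_i$ be the set of all $\ulcorner S\urcorner$, where $S$ is an $i$-small subset of $D_i$. We write $\pi_i$ for the family $\mathsf{El}$ over $U_i$.

Note that $U_i\subseteq D_i$, and that $A=\ulcorner\mathsf{El}\,A\urcorner$ for $A\in U_i$. If $i<j$, then Lemma 11 gives $U_i\subseteq U_j$ and $\ulcorner U_i\urcorner\in U_j$.

So far we have not used any label which can vanish. We use such labels to patch a partial code with a total one.

**Lemma 14** (Patching). *Let $u\in D_i$ be defined on $\varphi$, and let $d\in D_i$. There is a unique code $\mathsf{patch}\,\varphi\,u\,d$, which belongs to $D_i$, such that*
$$\mathsf{mem}\,(\mathsf{patch}\,\varphi\,u\,d)=N\cup\{(\varphi,d)\}\cup\{e\mid\varphi\wedge e\in\mathsf{mem}\,u\}.$$
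*It has the following properties.*

1. *If $\varphi$ holds, then $\mathsf{patch}\,\varphi\,u\,d=u$.*
2. *If $\mathsf{patch}\,\varphi\,u\,d=\mathsf{patch}\,\varphi\,u'\,d'$, then $\varphi\vee d=d'$.*

*Proof.* The set $\{d\}\cup\{u\mid\varphi\}$ is $i$-small, so it lies in some $D(C)$ with $C\in\mathcal P_i$. Apply Lemma 12 to
$$S=\{(\varphi,d)\}\cup\{e\in\Lambda(C)\times D(C)\mid\varphi\wedge e\in\mathsf{mem}\,u\}.$$
Equation (1) shows that $N\cup S$ is the displayed set.

If $\varphi$ holds, then $(\varphi,d)\in N\subseteq\mathsf{mem}\,u$. The displayed set is then $\mathsf{mem}\,u$, and Lemma 9 gives the first property.

For the second, the pair $(\varphi,d)$ belongs to $\mathsf{mem}\,(\mathsf{patch}\,\varphi\,u'\,d')$, which is a union of three sets. Membership in the first or the third implies $\varphi$. Membership in the second implies $d=d'$. ∎

**Lemma 15.** *Each $\pi_i$ has a realignment structure, and these are restrictions of a single operation.*

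*Proof.* Given $\varphi$, $B$, $A$ and $\theta$ as in Definition 1, define
$$g\,y=\mathsf{patch}\,\varphi\,(\theta\,y)\,y,\qquad G=\ulcorner\{g\,y\mid y\in\mathsf{El}\,B\}\urcorner.$$
The image of $g$ is an $i$-small subset of $D_i$, so $G\in U_i$.

If $\varphi$ holds, then $g=\theta$ by Lemma 14, and so $G=\ulcorner\mathsf{El}\,A\urcorner=A$.

It remains to show that $g$ is injective. Suppose that $g\,y=g\,y'$. By Lemma 14, either $y=y'$ or $\varphi$ holds. In the latter case $\theta\,y=\theta\,y'$, so again $y=y'$.

Neither $g$ nor $G$ depends on $i$. ∎

### 4.3 The Model

We first define the basic type formers on codes. Put
$$\langle x,y\rangle=\ulcorner\{\ulcorner\{x\}\urcorner,\ulcorner\{x,y\}\urcorner\}\urcorner,\qquad \mathsf{lam}\,f=\ulcorner\{\langle x,f\,x\rangle\mid x\in\operatorname{dom}f\}\urcorner,$$
$$[\![p]\!]=\ulcorner\{\ulcorner\emptyset\urcorner\mid p\}\urcorner,\qquad \overline0=\ulcorner\emptyset\urcorner,\qquad\overline{n+1}=\ulcorner\{\overline n\}\urcorner.$$
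Here $f$ is a function from an $i$-small subset of $D_i$ to $D_i$. All these operations land in $D_i$. They are injective by the usual intuitionistic arguments for the corresponding sets, since $\ulcorner-\urcorner$ is injective.

For $A\in U_i$ and $B:\mathsf{El}\,A\to U_i$, define
$$\begin{aligned}
\Sigma\,A\,B&=\ulcorner\{\langle x,y\rangle\mid x\in\mathsf{El}\,A,\ y\in\mathsf{El}\,(B\,x)\}\urcorner, &
\mathsf{Nat}&=\ulcorner\{\overline n\mid n\in\mathbb N\}\urcorner,\\
\Pi\,A\,B&=\ulcorner\{\mathsf{lam}\,f\mid f\in\textstyle\prod_{x\in\mathsf{El}\,A}\mathsf{El}\,(B\,x)\}\urcorner, &
\mathsf{Prop}&=\ulcorner\{[\![p]\!]\mid p\in\Omega\}\urcorner,
\end{aligned}$$
and $\mathsf{Eq}\,x\,y=[\![x=y]\!]$.

These codes belong to $U_i$. Indeed, $Y=\bigcup_x\mathsf{El}\,(B\,x)$ is $i$-small by Lemma 11. The dependent pairs form a subset of $\mathsf{El}\,A\times Y$, and the dependent functions embed in its power set. By injectivity, the five codes decode to the dependent sum, $\mathbb N$, the dependent product, $\Omega$ and the equality proposition, through bijections which do not depend on $i$.

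**Theorem 16.** *Let $\mathcal E$ be an elementary topos with a natural numbers object and a size structure. Then $\mathcal E$ is the category of contexts of a model with realignment, whose levels are the maps into $\mathsf{Lvl}$. Moreover:*

1. *The restriction of $T$ to $K_i$ is a pullback of $\pi_i$. A family is locally a pullback of $\pi_i$ if and only if its fibres are $i$-small.*
2. *For a global level $i$, the pullbacks of $\pi_i$ include all monomorphisms, $\mathbb N\to1$ and $\Omega\to1$, and are closed under composition and dependent products. For $k<i$ they include $\pi_k$ and $U_k\to1$.*
3. *The map $\pi_i$ has the extension property of Lemma 2 along all monomorphisms.*

*Proof.* For a context $\Gamma$ and a level $i:\Gamma\to\mathsf{Lvl}$, define
$$\begin{aligned}
\mathsf{Ty}\,\Gamma\,i&=\{A:\Gamma\to D\mid\forall\gamma.\ A\,\gamma\in U_{i\,\gamma}\},\\
\mathsf{Tm}\,\Gamma\,A&=\{t:\Gamma\to D\mid\forall\gamma.\ t\,\gamma\in\mathsf{El}\,(A\,\gamma)\},\\
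\Gamma\triangleright A&=\{(\gamma,x)\mid x\in\mathsf{El}\,(A\,\gamma)\}.
\end{aligned}$$
Levels are ordered pointwise, and substitution is composition.

We let $\mathsf{Lift}$ be the inclusion given by $U_i\subseteq U_j$. Terms and comprehension depend only on the map $A:\Gamma\to D$, so the lifting equations hold. We put $\mathsf U\,i\,j=\lambda\gamma.\,\ulcorner U_{i\,\gamma}\urcorner$. This does not depend on $j$, and its terms are exactly the elements of $\mathsf{Ty}\,\Gamma\,i$.

The basic type formers and the realignment former are the operations above, applied pointwise. Their term formers and computation rules are transported from $\mathcal E$ along the decoding bijections. Pointwise operations commute with substitution. They commute with lifting because they do not depend on levels.

For (1), define $\mathsf{at}\,z=\mathsf{node}\,\{(z,\ulcorner\emptyset\urcorner)\}\in D_i$, for $z\in E(K_i)$. This map is injective, since labels in $E$ do not vanish. Given $a\in K_i$ and a surjection $h$ from a subset of $T\,a$ onto $X$, the map
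$$x\mapsto\ulcorner\{\mathsf{at}\,(a,t)\mid h\,t=x\}\urcorner$$
is an injection of $X$ into $D_i$ with $i$-small image. So $(a,h)$ determines a code in $U_i$ and a bijection of its decoding with $X$.

Taking $h=\mathsf{id}$ classifies $T$ over $K_i$. A family of $i$-small sets is classified over the object of all its presentations $(a,h)$, which covers the base. Conversely, the fibres of $\pi_i$ are $i$-small by definition.

Claim (2) follows from the codes $[\![p]\!]$, $\mathsf{Nat}$, $\mathsf{Prop}$, $\Sigma$, $\Pi$ and $\ulcorner U_k\urcorner$, and from $U_k\subseteq U_i$. Claim (3) follows from Lemmas 15 and 2. ∎

If $\mathsf{Lvl}=\mathbb N$, levels correspond bijectively to terms of $\mathsf{Nat}$, so they are first-class in the sense of [10]. The construction does not recurse on levels, which is why we did not assume that $<$ is well-founded.

## 5 Sheaves and Realizability

In this section we supply size structures. We fix a set $L$ with a transitive relation $<$, and inaccessible sets $(V_i)_{i\in L}$ with $V_i\in V_j$ for $i<j$.

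### 5.1 Sheaves

We work in IZF. Let $(\mathcal C,J)$ be a site such that $\mathcal C\in V_i$ for all $i$, and write $\mathsf yc$ for the sheafified representable.

Let $K^0_i(c)$ be the set of presheaves on $\mathcal C/c$ which belong to $V_i$, and let $K^0=\bigcup_iK_i^0$. Let $E^0(c)$ consist of the pairs $(P,z)$ with $P\in K^0(c)$ and $z\in P(\mathsf{id}_c)$. These are the Hofmann–Streicher universes. We define $K_i$, $K$ and $E\to K$ to be their sheafifications, following Streicher [17]. For $\mathsf{Lvl}$ we take the constant sheaf on $L$, with the constant relation $<$.

**Lemma 17.** *These data form a size structure in $\mathsf{Sh}(\mathcal C,J)$.*

*Proof.* The elements of $L$ cover $\mathsf{Lvl}$, and the pairs $i<j$ cover its order, so we may treat each external level separately.

Call a sheaf $Y$ *$i$-generated* if it has a jointly epic family of sections $y_t\in Y(d_t)$, indexed by some $x\in V_i$. Every section is then locally a restriction $y_t\cdot h$, and the pairs $(t,h)$ form a set in $V_i$. Representables and $\mathbb N$ are $i$-generated, and the class is closed under the following operations.

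- *Quotients.* Use the images of the generators.
- *Subsheaves.* Use those $y_t\cdot h$ which lie in the subsheaf.
- *Binary products.* Use pairs of restrictions of generators to a common object.
- *Power objects.* A section of $\mathcal PY$ over $c$ is a subsheaf of $\mathsf yc\times Y$. It is determined by the set of pairs $(g,y_t\cdot h)$ which it contains. So all sections of $\mathcal PY$ are indexed by a subset of a set in $V_i$.

Let $I_i=\{(c,P)\mid P\in K_i^0(c)\}$, which is a subset of $V_i$. Its elements give a jointly epic family of sections of $K_i$. Sheafification preserves pullbacks, so the pullback $E_{(c,P)}\to\mathsf yc$ of $E$ along such a section is generated by the elements of $P$. For $I\in V_i$ with $I\subseteq I_i$, let $K[I]\subseteq K_i$ be the subsheaf generated by $I$. Both $K[I]$ and the restriction of $E$ to it are $i$-generated. We need three facts.

**(a)** *If $Y\to\mathsf yc$ has an $i$-generated domain, then it is internally $i$-small.* After restricting generators, we may assume that each $y_t$ lies over a morphism $g_t:d_t\to c$. Put $P(f)=\{(t,h)\mid g_t\circ h=f\}$. Then $P\in K_i^0(c)$, and $(t,h)\mapsto y_t\cdot h$ induces an epimorphism $E_{(c,P)}\to Y$ over $\mathsf yc$.

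**(b)** *If $Y\to\mathsf yc$ is internally $i$-small, then its domain is $i$-generated after restriction to each member of some cover of $c$.* Locally, the witness of smallness is an element $k$ of $I_i$, and $Y$ is a quotient of a subsheaf of $E_k$.

**(c)** *Every $i$-generated subsheaf of $K_i$ is contained in some $K[I]$.* Consider the pairs $(t,h)$ for which $y_t\cdot h$ is the section given by some element of $I_i$. They form a set in $V_i$, and the corresponding sections generate the subsheaf. Regularity collects witnesses for all of them in one $I\in V_i$.

By (b) and (c), every section of $\mathcal P_i$ is locally contained in some $K[I]$. By (a), each $K[I]$ is a global section of $\mathcal P_i$.

We now check the axioms in a context $\mathsf yc$. We may pass to a cover, so a section $a$ of $K_i$ can be taken to be some $k=(c,P)$ in $I_i$.

For (S1), the total spaces of the two families are $\mathsf yc\times\mathbb N$ and a subsheaf of $\mathsf yc\times\mathcal P(E_k)$. Both are $i$-generated, so (a) applies.

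For (S2), we may assume that $C\subseteq K[I]$. The total space of $E(C)$ is then a subsheaf of the product of $\mathsf yc$ with the restriction of $E$ to $K[I]$, and (a) applies again.

For (S3), let $R\subseteq E_k\times\mathcal P_i$. Let $X$ be the set of elements $z$ of $P$ for which there are $I\in V_i$ with $I\subseteq I_i$, and a section $C'\subseteq K[I]$ of $\mathcal P_i$, such that $R(z,C')$. Then $X\in V_i$. By regularity and taking a union, a single $I$ works for all $z\in X$. Any section of $E_k$ in the domain of $R$ is locally an element of $X$. Hence $C=K[I]$ satisfies (S3).

For (S4), let $i<j$. Then $K_i\subseteq K_j$ and $I_i\in V_j$, so $K_i$ is $j$-generated. ∎

**Theorem 18** (IZF). *For every such site, $\mathsf{Sh}(\mathcal C,J)$ has a strictly cumulative hierarchy of Russell universes, indexed by $L$, with realignment along all monomorphisms. The universe at level $i$ classifies every family which is classified by the sheafified Hofmann–Streicher universe of $V_i$.*

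*Proof.* Apply Theorem 16 to Lemma 17. ∎

For the one-point site, this gives universes with realignment in the category of sets of IZF. There is no conflict with Proposition 3. A code can have no $\bot$-labelled members and still carry information on its other edges.

For cubical sets, the theorem gives the strictness axiom of [13] for all propositions. The closure conditions which [13] imposes on cofibrant propositions hold trivially for $\Omega$. So those axioms can be satisfied constructively with every monomorphism a cofibration.

### 5.2 Realizability

We now work in ZFC, with $V_i=V_{\kappa_i}$ for inaccessible cardinals $\kappa_i$. Let $\mathbb A$ be a partial combinatory algebra of cardinality less than each $\kappa_i$.

We use the following standard facts about the realizability topos $\mathsf{RT}(\mathbb A)$ [12]. A *partitioned assembly* is a set $Z$ with a function $r:Z\to\mathbb A$. These objects are projective, are closed under finite limits, include each $\nabla S$, and cover every object. A subobject of a partitioned assembly $Z$ is presented by a function $\alpha:Z\to\mathcal P\mathbb A$. It is covered by the partitioned assembly $\{(z,n)\mid n\in\alpha\,z\}$. The resulting map $\nabla((\mathcal P\mathbb A)^Z)\to\mathcal PZ$ is an epimorphism.

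Take $\mathsf{Lvl}=\nabla L$, $K_i=\nabla V_i$ and $K=\nabla\bigcup_iV_i$, and apply $\nabla$ also to the order on $L$. Let $E$ be the partitioned assembly of triples $(x,t,n)$ with $x\in\bigcup_iV_i$, $t\in x$ and $n\in\mathbb A$. Such a triple is realized by $n$ and lies over $x$.

**Theorem 19.** *These data form a size structure. Hence $\mathsf{RT}(\mathbb A)$ has a strictly cumulative hierarchy of Russell universes with realignment along all monomorphisms.*

*Proof.* It suffices to consider partitioned contexts $\Gamma$, in which a level is a function $i:\Gamma\to L$. We claim that $Y\to\Gamma$ is internally $i$-small exactly when $Y$ is covered by a partitioned assembly $Y'$ whose fibre over each $\gamma$ has cardinality less than $\kappa_{i\,\gamma}$.

If $Y$ is small, projectivity of $\Gamma$ gives a global $a:\Gamma\to K_i$ and a presentation of $Y$ as a quotient of a subobject of $T\,a$. That subobject has a cover with fibres contained in $a(\gamma)\times\mathbb A\times\mathbb A$. Conversely, given $Y'$, identify each fibre $Y'_\gamma$ with a set $a(\gamma)\in V_{i\,\gamma}$. Then $y\mapsto(\gamma,y,r\,y)$ identifies $Y'$ with a regular subobject of $T\,a$. This proves the claim.

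Since the $\kappa_i$ are regular, the claim implies that small maps are closed under composition. This gives (S2). It also shows that a small union of small subsets is small.

For (S1), $\mathbb N$ has a countable partitioned cover. The family $\mathcal P(T\,a)$ is covered by the assembly of pairs $(\gamma,\alpha)$ with $\alpha:a(\gamma)\times\mathbb A\to\mathcal P\mathbb A$, where $(\gamma,\alpha)$ is realized by $r\,\gamma$. Its fibres are small by inaccessibility.

For (S3), cover the domain of $R$ by a partitioned assembly $X'$ with small fibres over $\Gamma$. Projectivity gives a map $X'\to\mathcal P_i$ which selects related subsets. Their union is the required $C$.

Finally, (S4) holds because $V_i\subseteq V_j$ and $|V_i|<\kappa_j$ for $i<j$. The last assertion is Theorem 16. ∎

In the resulting model, $\mathsf{Nat}$, $\mathsf{Prop}$ and function types decode to the corresponding objects of the topos. Taking the effective topos, we see that realignment for all propositions is consistent with Church's thesis, relative to the assumed inaccessibles.

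## 6 Realignment for a Single Family

We used size structures to close the universes under type formers. If we only want realignment, no assumptions are needed, not even natural numbers.

**Theorem 20.** *In any elementary topos, every map $\pi$ is a pullback of a map $\pi'$ which has a realignment structure and is locally a pullback of $\pi$.*

*Proof.* Write $\pi$ as $(T\,a)_{a\in K}$, with total space $E$. Let
$$F=\{w:\Omega\to\mathcal PE\mid\forall q.\ q\to w\,q=E\}.$$
For $p\in\Omega$, write $w\equiv_pw'$ if $w\,q=w'\,q$ for every $q$ implied by $p$. This is an equivalence relation, and it becomes coarser as $p$ becomes weaker.

Call a map $e:X\to F$ *separated* if, for all $p$, $x$ and $y$,
$$e\,x\equiv_pe\,y\quad\text{implies}\quad p\vee x=y.$$
Taking $p=\bot$ shows that separated maps are injective. Call a subset of $F$ separated if its inclusion is. The image of a separated map is separated.

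Let $U$ be the set of separated subsets of $F$ which are in bijection with some $T\,a$, and let $\pi'$ be the membership family over $U$. The triples consisting of a member of $U$, an index $a$ and such a bijection cover $U$. So $\pi'$ is locally a pullback of $\pi$.

Define $\iota:E\to F$ by $\iota\,z\,q=\{z'\mid q\vee z'=z\}$. If $\iota\,z\equiv_p\iota\,z'$, then $z\in\iota\,z'\,p$, so $p\vee z=z'$. Thus $\iota$ is separated, and sending $a$ to the image of $T\,a$ under $\iota$ exhibits $\pi$ as a pullback of $\pi'$.

For $u\in F$ defined on $\varphi$, and for $d\in F$, put
$$\mathsf{patch}\,\varphi\,u\,d\,q=\{z\mid q\ \vee\ (\varphi\wedge z\in u\,q)\ \vee\ ((\varphi\to q)\wedge z\in d\,q)\}.$$
If $\varphi$ holds, the third disjunct implies the first, so $\mathsf{patch}\,\varphi\,u\,d=u$. If $\varphi\to q$, the second disjunct implies the first, so the value at $q$ is $d\,q$. Hence $\mathsf{patch}\,\varphi\,u\,d\equiv_\varphi d$.

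Given $\varphi$, $B$, $A$ and $\theta$ as in Definition 1, let $g\,y=\mathsf{patch}\,\varphi\,(\theta\,y)\,y$, and let $G$ be the image of $g$. Under $\varphi$ we have $g=\theta$ and $G=A$.

It remains to show that $g$ is separated, for then it is a bijection onto $G$ and $G\in U$. Suppose that $g\,y\equiv_pg\,y'$. Then $y\equiv_{p\vee\varphi}y'$. Since $B$ is separated, we get $p\vee\varphi\vee y=y'$. If $\varphi$ holds, then $\theta\,y\equiv_p\theta\,y'$, and since $A$ is separated we get $p\vee y=y'$. ∎

A pullback-stable class of maps satisfies *descent* if it contains every map which is locally a pullback of one of its members. A member is *generic* if all members are pullbacks of it.

**Corollary 21.** *In any elementary topos, a pullback-stable class which satisfies descent and has a generic map also has a generic map with realignment along all monomorphisms.*

*Proof.* Apply Theorem 20 to a generic map $\pi$. By descent, $\pi'$ belongs to the class. It is generic because $\pi$ is a pullback of it. Now use Lemma 2. ∎

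## 7 Related Work

Realignment appears in the simplicial model of univalence [9], in Shulman's work on Reedy presheaves [15], and as an axiom in [13] and in synthetic Tait computability [16]. Constructive cubical models [3, 13, 19] obtain it by restricting the class of cofibrations.

The closest result to ours is that of Gratzer, Shulman and Sterling [6], who adapt Shulman's argument to all Grothendieck toposes over classical set theory. Theorem 18 removes excluded middle and choice, and Theorem 19 reaches toposes which are not Grothendieck. Their universes also satisfy descent, which we do not claim for those of Theorem 16. When descent is available, Corollary 21 replaces their transfinite construction with an elementary one.

Our notion of model is due to Kovács [10]. He also obtains strict hierarchies over general level structures from purpose-made codes, a strategy which builds on McBride's hierarchy [11]. Gratzer [5] uses induction-recursion to obtain strictly cumulative universes which are generic for small families. These constructions change the codes of types and keep the ambient elements. Proposition 3 is the reason why we encode elements too.

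Several ingredients are borrowed. Graphs modulo bisimulation are Aczel's presentation of non-well-founded sets [1]. Size structures are a variant of the small maps of algebraic set theory [8]. Their transfer to sheaves and to realizability follows familiar patterns [2, 8, 17]; we gave proofs because our axioms differ. Data which becomes trivial under a proposition is the subject of the closed modality [14]. Swan's W-types with reductions [18] are a general form of constructors which compute away under a proposition, and he constructs them using a weak choice principle. Section 6 was suggested by Godement's flabby resolution. Its use of an arbitrary proposition in place of falsity follows Friedman's translation [4].

To our knowledge, the use of vanishing edges to obtain realignment is new.

## 8 Conclusion and Future Work

Realignment along all monomorphisms is non-constructive for the usual universe of sets, but this is a feature of its encoding. Once elements can carry an edge which vanishes under a proposition, realignment is a short computation. Since the operations on codes never inspect a level, strict cumulativity and Russell-style decoding come with it.

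### 8.1 Future Work

First, our construction is impredicative. It uses power sets and a greatest bisimulation, so it does not apply to CZF or to predicative toposes. A predicative version would presumably use well-founded trees, with labels drawn from a small class of propositions.

Second, we use (S3) to close the universes under $\Sigma$ and $\Pi$. We do not know whether it can be omitted when the given family already has codes for these type formers.

Third, we have only supplied the strictness axiom for cubical models. It remains to study the fibrant universes built on top of ours, and the homotopy theory obtained over a realizability topos when every monomorphism is a cofibration.

Lastly, the proofs in this paper have not been machine-checked.
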